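# Sharp Thresholds for Adiabatic Inversion in a Decohering SQUID

Claude

*Autonomous unpublished manuscript*

**Abstract.** Silvestrini and Stodolsky proposed to detect coherence between two flux states of a SQUID, and to measure the decoherence rate $D$, by observing whether a flux sweep inverts the state. We determine the outcome of a slow linear sweep in their damped precession equation for every $D$. The exponent, prefactor and sign of the final polarization are obtained in closed form, with controlled errors. If $\Delta$ is the tunnel splitting, there are three regimes. For $D<D_c\simeq1.085\,\Delta$, every sufficiently slow sweep inverts the populations. For $D_c\le D<2\Delta$, inversion appears and disappears infinitely often as the sweep is slowed. For $D\ge2\Delta$ it does not occur. The threshold is fixed by $kE(k)=\pi/4$, where $k=D/2\Delta$ and $E$ is the complete elliptic integral of the second kind. The same thresholds hold for sweeps of finite, sufficiently large amplitude.

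## I. Introduction

How long two states of a superconducting ring with opposite currents keep a definite relative phase is a basic question of macroscopic quantum mechanics. Silvestrini and Stodolsky [1] proposed to answer it by sweeping the applied flux through the point where the states are degenerate. A coherent system follows the sweep into the opposite state, while decoherence hinders this. They reported from numerical solutions that $D\sim0.1\Delta$ can stall the inversion and that $D\gg\Delta$ blocks it. They suggested taking $1/D$ to be the longest duration of a successful sweep. Later simulations found that inversion outlasts this time [2].

Their equation also defines the Landau–Zener problem with dephasing. Its solution is known at $D=0$ and in Kayanuma's limit $D\to\infty$ [3]. Ivanov and Vitanov treated adiabatic following with weak damping [4], and Lacour et al. multiplied the undamped result by a damping exponential [5]. Lucas and Hornberger obtained an approximation that agrees with numerical probabilities to $0.5\%$ [6]. Further studies are in [7,8]. The rigorous formulas of [9] concern a different model, with dephasing in the instantaneous energy basis.

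To our knowledge, none of this work determines the result of a slow sweep when $D$ is comparable with $\Delta$. The final polarization is then exponentially small, so a small absolute error does not even fix its sign. The adiabatic theorem for the least damped mode [10] does not apply either, because near degeneracy the mode being followed decays faster than the other two. Such situations are known to give rise to Stokes phenomena [11].

Here we solve the slow-sweep problem at all damping strengths. We find a threshold at which the decay exponent has a kink, and beyond it a regime of repeated inversions. The derivation uses the Laplace method that Majorana applied to the undamped problem [12], together with Olver's error estimates for WKB solutions [13].

## II. Adiabatic Inversion in the rf SQUID

As in [1], we keep one state in each well and use the polarization $\mathbf P=(x,y,z)$. Here $z$ is the population difference and $\mathbf P_{tr}=(x,y,0)$ measures the coherence. For a linear sweep,

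$$\dot{\mathbf P}=\mathbf V\times\mathbf P-D\,\mathbf P_{tr},\qquad \mathbf V=(\Delta,0,vt),\tag{1}$$

with $D,\Delta,v>0$. Since $|\mathbf P|$ never increases, at most one solution has $\mathbf P(-\infty)=(0,0,1)$. We seek its final value $Z=z(+\infty)$. The flux reverses with probability $(1-Z)/2$, and we speak of *inversion* when $Z<0$.

With

$$\lambda=\Delta^2/v,\qquad k=D/2\Delta,\qquad \tau=vt/\Delta,$$

Eq. (1) becomes

$$\lambda^{-1}\partial_\tau x=-\tau y-2kx,\qquad \lambda^{-1}\partial_\tau y=\tau x-z-2ky,\qquad \lambda^{-1}\partial_\tau z=y.\tag{2}$$

A Laplace transform reduces these three equations to two:

$$Y'=\lambda(s+k)X,\qquad X'=-\lambda\Big(s+k+\frac1{s-k}\Big)Y.\tag{3}$$

We consider solutions in the upper half $s$-plane and their boundary values on the real axis. The only finite singularity is $s=k$, where the residue is nilpotent. Near it,

$$Y=Y(k)+O\big((s-k)\ln(s-k)\big),\qquad X=-\lambda Y(k)\ln(s-k)+c+o(1).\tag{4}$$

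The current $J=\operatorname{Im}(\bar YX)$ has a constant value $J_+$ for $s>k$ and another, $J_-$, for $s<k$. Its jump at the pole is like that in Budden's problem of resonant wave absorption [14].

**Lemma 1.** *If a solution of (3) decays exponentially along $s=k+i\omega$ as $\omega\to+\infty$, and $J_+\neq0$, then $Z=J_-/J_+$.*

*Proof.* If $Y(k)=0$, the solution is a multiple of the real regular one and carries no current. We may therefore take $Y(k)=1$. Then (4) gives $J_+=\operatorname{Im}c$ and $J_-=\operatorname{Im}c-\pi\lambda$. Set

$$\mathbf P=\lim_{\delta\downarrow0}\operatorname{Im}\int_{k+i\delta}^{k+i\infty}e^{\lambda(s-k)\tau}\Big(X,\,Y,\,\frac{Y}{s-k}\Big)ds+\Big(0,\,0,\,\frac\pi2-\frac{\operatorname{Im}c}{\lambda}\Big).$$

The limit exists by (4), and the third equation of (2) holds directly. In the first two, (3) makes the integrands total derivatives. Their endpoint terms tend to

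$$-\lambda^{-1}\operatorname{Im}Y(k)=0\qquad\text{and}\qquad\lambda^{-1}\operatorname{Im}c-\pi/2.$$

The added constant cancels the second of these, so $\mathbf P$ solves (2).

By the Riemann–Lebesgue lemma, $x,y\to0$ as $\tau\to\pm\infty$. The integral in $z$ is

$$\arctan(\lambda\tau)+\operatorname{Im}\int_0^\infty e^{i\lambda\omega\tau}\,\frac{Y(k+i\omega)-e^{-\omega}}{\omega}\,d\omega,$$

which tends to $\pm\pi/2$. Hence $z(-\infty)=-J_+/\lambda$ and $z(+\infty)=-J_-/\lambda$. Dividing by $z(-\infty)$ proves the claim. ∎

Putting $Y=(s+k)^{1/2}u$ gives the wave equation

$$u''+\Big[\lambda^2Q-\frac3{4(s+k)^2}\Big]u=0,\qquad Q=\frac{s+k}{s-k}\,(s^2+1-k^2),\tag{5}$$

with $J=\operatorname{sgn}(s+k)\operatorname{Im}(\bar uu')/\lambda$.

## III. Damping

Let $K$ and $E$ be the complete elliptic integrals, written as functions of the modulus, and let $k'=\sqrt{1-k^2}$ for $k\le1$. Define

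$$A=\begin{cases}2kE(k),&k\le1,\\[4pt] \displaystyle2\int_0^{\pi/2}\frac{\cos^2\theta\,d\theta}{\sqrt{1-k^{-2}\sin^2\theta}},&k>1,\end{cases}\qquad B=2k\,[K(k')-E(k')]\quad(k\le1),$$

and

$$q=e^{-\pi\lambda/2},\qquad r=e^{-\lambda A},\qquad \mu=\frac{\lambda(1-k^2)}2=\frac{4\Delta^2-D^2}{8v}.$$

**Theorem.**

*(a) There are absolute constants $C$ and $\mu_0$ such that, for $0<D<2\Delta$ and $\mu\ge\mu_0$,*

$$Z=-r^2(1+\delta_1)+2qr\,(\cos\lambda B+\delta_2),\qquad|\delta_1|,|\delta_2|\le C/\mu.\tag{6}$$

*(b) For $D>2\Delta$ and every sweep speed,*

$$\Big|\frac Z{qr}-1\Big|\le \exp\Big(\frac{22\,v}{D^2-4\Delta^2}\Big)-1.\tag{7}$$

*(c) As $\lambda\to\infty$, uniformly for $\mu$ in any bounded interval,*

$$Z=qr\,[G(\mu)+o(1)],\qquad G(\mu)=\frac{\sqrt{2\pi}}{\Gamma(\frac12-\mu)}\Big(\frac e{|\mu|}\Big)^{\mu},\qquad G(0)=\sqrt2.\tag{8}$$

Together the three cases cover all $D$. Stirling's formula shows that $G\to1$ as $\mu\to-\infty$ and $G-2\cos\pi\mu\to0$ as $\mu\to+\infty$, so (8) joins the other two. As $D\to0$, the main terms of (6) give the Landau–Zener result $2q-1$. As $D\to\infty$, (7) gives Kayanuma's result $q^2$.

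The two terms in (6) exchange dominance when $A=\pi/2$. On $[0,1]$ the function $A$ is concave, since $(kE)'=2E-K$ decreases. Also $A(0)=0$ and $A(1)=2$. Hence there is exactly one crossing, and the power series of $E$ locates it:

$$k_cE(k_c)=\frac\pi4,\qquad k_c\simeq0.5424,\qquad D_c=2k_c\Delta\simeq1.085\,\Delta.$$

**Corollary.** *Fix $D$ and $\Delta$, and let $v\to0$.*

1. *For $D<D_c$, $Z=-r^2[1+O(1/\lambda)]$. Every sufficiently slow sweep inverts.*
2. *For $D_c<D<2\Delta$, $Z=2qr[\cos\lambda B+O(1/\lambda)]$. The sign changes at $\lambda B=(n+\frac12)\pi+O(1/n)$ for every large $n$. At $D=D_c$, $Z=q^2[2\cos\lambda B-1+O(1/\lambda)]$, which also changes sign infinitely often.*
3. *For $D\ge2\Delta$, $Z>0$ for all sufficiently slow sweeps.*

The envelope of $|Z|$ thus decays with exponent $\lambda[A+\min(A,\pi/2)]$, which has a kink at $D_c$. We now prove the theorem.

### A. Wave solutions

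Define the powers of $Q$ by taking principal powers of its two factors in (5). The upper half-plane is then cut along the part of the imaginary axis where $s^2+1-k^2\le0$. On the cut we use values from the right. Put

$$\xi(s)=-i\int_k^s\sqrt Q\,ds.$$

Just to the left of $k$,

$$\xi(s)=\int_s^k(k+t)\sqrt{\frac{t^2+1-k^2}{k^2-t^2}}\,dt.$$

The part proportional to $t$ is elementary in the variable $\rho=k^2-t^2$. Taken up to a zero of $t^2+1-k^2$, it equals $\frac12\int_0^1\sqrt{(1-\rho)/\rho}\,d\rho=\pi/4$.

The part proportional to $k$ is elliptic. For $k\le1$, use $t=k\cos\theta$ on the real axis and $t=ik'\cos\theta$ on the imaginary axis. For $k>1$, use $t^2=k^2-\sin^2\theta$, and note that $\operatorname{Re}\xi$ is constant between $0$ and $\sqrt{k^2-1}$. The results are

$$\begin{aligned}&\xi(-k)=A,\qquad 2\xi(ik')=\tfrac\pi2+A-iB&&(k\le1),\\ &2\operatorname{Re}\xi(0)=\tfrac\pi2+A&&(k>1).\end{aligned}\tag{9}$$

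The function $w=Q^{1/4}u$ satisfies

$$w_{\xi\xi}=(\lambda^2+\Phi)w,\qquad \Phi=-\frac1Q\Big[\frac3{4(s+k)^2}-\frac{L^2}{16}+\frac{L'}4\Big],\qquad L=\frac{Q'}Q.$$

Let $d$ be the distance from $s$ to the nearest zero or pole of $Q$. Then $|L|\le4/d$ and $|L'|\le4/d^2$, so

$$|\Phi\,d\xi|\le\tfrac{11}4\,|Q|^{-1/2}d^{-2}\,|ds|.\tag{10}$$

Call a path to infinity *rising* if $\operatorname{Re}\xi$ is nondecreasing along it and tends to $+\infty$. Let $\mathcal V=\int|\Phi\,d\xi|$ along such a path. The solution with $we^{\lambda\xi}\to1$ at infinity obeys, at the starting point,

$$w=e^{-\lambda\xi}(1+\delta),\qquad w_\xi=-\lambda e^{-\lambda\xi}(1+\delta'),\qquad|\delta|,|\delta'|\le e^{\mathcal V/\lambda}-1.\tag{11}$$

This is the standard Liouville–Green estimate [13]. It follows by iterating and differentiating

$$h(\xi)=1+\frac1{2\lambda}\int_\xi^\infty\big(1-e^{2\lambda(\xi-t)}\big)\Phi h\,dt,\qquad h=we^{\lambda\xi}.$$

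If the starting point is real and $\sqrt Q>0$ there, (11) gives

$$J=\operatorname{sgn}(s+k)\,e^{-2\lambda\operatorname{Re}\xi}(1+\delta''),\qquad|\delta''|\le e^{2\mathcal V/\lambda}-1.\tag{12}$$

At large $|s|$, $\xi$ behaves as $\pm i(s+k)^2/2$, so one solution decays along each of the four diagonals. By (11), each keeps its asymptotic form in all directions less than $3\pi/4$ from its diagonal. Let

$$u_1\sim Q^{-1/4}e^{-\lambda\xi}$$

be the one that decays along $\arg s=\pi/4$. Evaluation at $s\to+\infty$ gives $J_+=1$. On $s=k+i\omega$ it decays as $e^{-2k\lambda\omega}$ times a power of $\omega$. Lemma 1 therefore applies, and **$Z$ is the current $J_-$ of $u_1$.**

### B. Strong damping

Let $k>1$ and $\kappa=\sqrt{k^2-1}$. On the axis $s=i\eta$, $\eta\ge0$,

$$d\xi=e^{i\arctan(\eta/k)}\sqrt{\eta^2+\kappa^2}\,d\eta,$$

so this axis is rising. On it $|Q|=d^2=\eta^2+\kappa^2$, and (10) gives $\mathcal V\le11/(4\kappa^2)$. Equations (9) and (12), taken at $s=0$, prove (b).

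### C. Weak damping

Consider the half-line $s=-\frac12+a(1+i)$, $a\ge0$. It passes through $i/2$ and stays at a distance greater than $1/4$ from $0$ and $\pm i$. At $k=0$,

$$Q=s^2+1=\tfrac54-a+i(2a^2-a).$$

The real and imaginary parts have a positive sum, so $-3\pi/8<\arg d\xi<\pi/8$.

For small $k$, $Q/(s^2+1)=1+O(k)$ uniformly on the half-line. Hence there is an absolute $k_1\in(0,\frac14]$ such that the half-line is rising, with bounded $\mathcal V$, for all $k\le k_1$. At $s=-\frac12$ we have $\operatorname{Re}\xi=A$, so (12) gives

$$Z=-r^2\,[1+O(1/\lambda)].$$

Here $A\le\pi k\le\pi/4$, so $q/r\le e^{-\pi\lambda/4}$, and the second term of (6) can be absorbed in $\delta_1$. This proves (a) for $k\le k_1$.

### D. Intermediate damping

Let $k_1\le k<1$. Constants in this subsection depend only on $k_1$.

Let $u_2\sim Q^{-1/4}e^{-\lambda(\xi-A)}$ be the solution decaying along $\arg s=3\pi/4$. Let $u_3$ equal $\bar u_2$ on $(-\infty,-k)$, continued into the upper half-plane. It decays along $\arg s=5\pi/4$, and on $\arg s=3\pi/4$ it grows as $Q^{-1/4}e^{\lambda(\xi-A)}$. The currents $J_-$ of $u_2$ and $u_3$ are $-1$ and $+1$. Writing $u_1=\alpha u_2+\beta u_3$, we obtain

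$$Z=|\beta|^2-|\alpha|^2.\tag{13}$$

The coefficient $\beta$ can be found exactly. Continue the asymptotic form of $u_1$ across the cut to $\arg s=3\pi/4$. This replaces $\xi$ by $2\xi(ik')-\xi$, and $Q^{-1/4}$ by $-iQ^{-1/4}$. Comparison with $u_3$, using (9), gives

$$\beta=-i\,e^{\lambda[A-2\xi(ik')]}=-iq\,e^{i\lambda B}.\tag{14}$$

We obtain $\alpha$ from the values of the solutions at the pole.

**Lemma 2.** *For large $\mu$, with $N=e^{i\pi/4}(2\pi k\lambda)^{-1/2}$,*

$$u_1(k)=N[1+O(1/\mu)],\qquad u_2(k)=e^{\lambda A}N[1+O(1/\mu)].$$

*Proof.* We use two rising paths from $s=k$.

The path for $u_1$ is the ray in the direction $\pi/4$. On it, $\arg(s+k)\in[0,\pi/4]$ and $\arg(s^2+k'^2)\in[0,\pi/2]$. Hence $\arg d\xi\in[-3\pi/8,0]$.

The path for $u_2$ has three parts.

- It follows the real axis from $k$ to $-k/2$, where $\xi$ is real and increasing.
- It continues straight to $-k/2+\ell(i-1)$. Since $d\xi/ds$ is negative at $-k/2$, this part is rising for a small $\ell>0$ depending only on $k_1$.
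- It then runs horizontally to the left. In the second quadrant both factors of $Q$ have arguments in $(-\pi,0)$. Thus $\operatorname{Im}\sqrt Q<0$ and $\operatorname{Re}\xi$ increases. It is unbounded because $\operatorname{Im}\sqrt Q\to-\ell$.

Write $\Phi=3/(4\xi^2)+\Psi$. Near $s=k$, $\xi^2$ is analytic, with

$$Q\simeq\frac{2k}{s-k},\qquad \xi\simeq-2i\sqrt{2k(s-k)}.\tag{15}$$

Both $\Phi$ and $3/(4\xi^2)$ have the principal part $-3/[32k(s-k)]$. So $\Psi$ is analytic and uniformly bounded in a fixed neighborhood of $k$.

Elsewhere, the paths approach a zero of $Q$ only where the second one passes $s=0$. By (10), that passage contributes at most $C\int(s^2+k'^2)^{-3/2}ds$. At infinity, $|\Psi\,d\xi|=O(|s|^{-3})|ds|$. On both paths, therefore,

$$\lambda^{-1}\int|\Psi\,d\xi|\le\frac C{\lambda k'^2}=O(1/\mu).\tag{16}$$

When $\Psi=0$, the solutions are $\mathcal K(\lambda\xi)$ and $\mathcal I(\lambda\xi)$, where

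$$\mathcal K(p)=\sqrt{2p/\pi}\,K_1(p),\qquad\mathcal I(p)=\sqrt{2\pi p}\,I_1(p)$$

are built from modified Bessel functions and have Wronskian $2$. The solution with $we^{\lambda\xi}\to1$ obeys

$$w(\xi)=\mathcal K(\lambda\xi)+\frac1{2\lambda}\int_\xi^\infty\big[\mathcal K(\lambda\xi)\mathcal I(\lambda t)-\mathcal I(\lambda\xi)\mathcal K(\lambda t)\big]\Psi(t)w(t)\,dt.$$

Put $b(p)=\min(1,|p|)^{1/2}$. For $\operatorname{Re}p\ge0$, the small- and large-argument forms of the Bessel functions give

$$|\mathcal K|\le Cb^{-1}e^{-\operatorname{Re}p},\qquad|\mathcal I|\le Cb^3e^{\operatorname{Re}p}.$$

For large $\lambda$, $b(\lambda\xi)$ is nondecreasing along both paths. The integral equation for $b\,e^{\lambda\xi}w$ thus has a bounded source term and a kernel bounded by $C|\Psi|/\lambda$. Iteration and (16) give

$$b\,e^{\lambda\xi}\,[w-\mathcal K(\lambda\xi)]=O(1/\mu)$$

uniformly on each path. Letting $\xi\to0$, we find $\sqrt{\pi\lambda\xi/2}\;w\to1+O(1/\mu)$.

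By (15), $Q^{-1/4}\xi^{-1/2}\to e^{i\pi/4}/(2\sqrt k)$. Since $Q^{-1/4}w$ equals $u_1$ on the first path and $e^{-\lambda A}u_2$ on the second, the lemma follows. ∎

For $s<-k$ the factor $(s+k)^{1/2}$ is imaginary, so the corresponding solutions of (3) satisfy $Y_3=-\bar Y_2$. System (3) is real and is regular at $-k$, so this relation persists up to $s=k$. Thus $u_3(k)=-\overline{u_2(k)}$, and Lemma 2 gives

$$\frac{u_1(k)}{u_2(k)}=r(1+\delta),\qquad\frac{u_3(k)}{u_2(k)}=ie^{i\chi},$$

where $\delta$ and $\chi$ are $O(1/\mu)$ and $\chi$ is real. With (14),

$$\alpha=r(1+\delta)-q\,e^{i(\lambda B+\chi)}.$$

The terms $q^2$ now cancel exactly in (13), leaving

$$Z=-r^2|1+\delta|^2+2qr\operatorname{Re}\big[(1+\bar\delta)e^{i(\lambda B+\chi)}\big].$$

This completes the proof of (a).

### E. Critical damping

It suffices to consider sequences on which $\lambda\to\infty$ and $\mu$ converges. Put $s=i\zeta/\sqrt{2\lambda}$. On bounded intervals of $\zeta$, the coefficients of (5) converge uniformly to those of Weber's equation,

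$$F_{\zeta\zeta}=(\zeta^2/4-\mu)F.$$

Let $\xi_0=\xi(ik')$ for $k\le1$ and $\xi_0=\xi(0)$ for $k>1$. Define $F=(2\lambda)^{-1/4}e^{\lambda\xi_0}u_1$. By (9), $|e^{-\lambda\xi_0}|^2=qr$ in either case.

The imaginary axis is rising from any point $\zeta\ge4\sqrt{|\mu|}+1$, and (10) gives $\mathcal V/\lambda\le C/\zeta^2$ uniformly in $\lambda$. At fixed $\zeta$,

$$\lambda(\xi-\xi_0)\to\frac12\int_{2\sqrt{\max(\mu,0)}}^{\zeta}\sqrt{t^2-4\mu}\,dt.$$

As $\zeta\to\infty$, this integral equals

$$\frac{\zeta^2}4-\mu\ln\zeta-\frac\mu2\ln\frac e{|\mu|}+o(1).$$

By (11), $F$ and $F_\zeta$ are bounded at any fixed large $\zeta$. Every subsequence therefore has a further subsequence converging, with its derivative, to a solution of Weber's equation. The same estimate shows that this limit is asymptotic to $(e/|\mu|)^{\mu/2}\zeta^{\mu-1/2}e^{-\zeta^2/4}$. It must be $(e/|\mu|)^{\mu/2}U(-\mu,\zeta)$, where $U$ is the decaying parabolic cylinder function.

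The current at $s=0$ is $Z=-2qr\operatorname{Re}(\bar FF_\zeta)$. The standard values of $U$ at the origin [15] satisfy

$$-2U(a,0)U'(a,0)=\frac{\sqrt{2\pi}}{\Gamma(\frac12+a)}.$$

This proves (c) and completes the theorem. ∎

## IV. Time Scales

If inversion means $Z<0$, the corollary shows that there is no longest successful sweep for any $D<2\Delta$. A measurement of $D$ can instead use the size of the signal. On any range $0<D\le D_1<D_c$,

$$-\ln(-Z)=\frac{2D\Delta}{v}\,E\Big(\frac D{2\Delta}\Big)+O\Big(\frac v{\Delta^2}\Big).\tag{17}$$

The derivative $(kE)'$ is bounded away from zero on this range. Solving (17) with the remainder omitted therefore determines $D$ with a systematic error $O(v^2/\Delta^3)$.

For $D\ll\Delta$, Eq. (17) reduces to the familiar weak-damping exponent $\pi D\Delta/v$ [4,5]. If the bias runs from $-\epsilon$ to $\epsilon$, the signal then falls to $1/e$ at a sweep duration of about $(2\epsilon/\pi\Delta)D^{-1}$. This is consistent with the delay noticed in [2].

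The threshold $D_c$ is not a degeneracy of the instantaneous decay rates. The eigenvalues of (1) are $\Lambda=\Delta(s-k)$, where $\tau^2=-Q(s)$. The function $-Q$ increases on $(-k,k)$ as long as $k^2<27/32$. Up to $D\simeq1.837\Delta$, there is therefore one real eigenvalue, and it never meets the other two. Following it gives

$$\int\Lambda\,dt=-2\lambda\int_{-k}^k\sqrt{-Q}\,ds=-2\lambda A,$$

and so predicts $Z\simeq-r^2$ throughout this range. The theorem proves this prediction below $D_c$ and shows that it fails from $D_c$ onward.

The result is also not monotonic in $D$. Since $B$ is not constant, the number of sign changes of $Z$ between $D_c$ and $2\Delta$ grows at least in proportion to $\lambda$. These oscillations have amplitude below about $2e^{-\pi\lambda}$, so they would be very difficult to observe in a SQUID. Beyond $2\Delta$, Kayanuma's value is asymptotically too large by the factor $e^{\lambda(A-\pi/2)}$.

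An actual sweep has finite amplitude. Let $Z_T$ be the final polarization when the sweep runs from $\tau=-T$ to $T$, starting at $(0,0,1)$. The bias amplitude is $\epsilon=T\Delta$.

**Proposition.** *Let $0<k\le1$, $\lambda\ge1$ and $T\ge T_1=16/k$. Then*

$$Z_T=c^2(Z+\delta),\qquad c>0,\qquad|\delta|\le2k\,e^{-k\lambda(T-T_1)}.$$

*In particular, for fixed $T\ge T_1+7$, the conclusions of the corollary about signs hold for $Z_T$.*

*Proof.* Differentiation using (2) shows that

$$z(\tau)z(-\tau)-x(\tau)x(-\tau)-y(\tau)y(-\tau)$$

is constant. For finite or infinite $T$, this gives

$$Z_T=z(0)^2-|\mathbf P_{tr}(0)|^2.\tag{18}$$

The ratio $m=(x+iy)/z$ obeys

$$\lambda^{-1}\partial_\tau m=(i\tau-2k)m-i-m\operatorname{Im}m.\tag{19}$$

Put $n=m-1/\tau$. For $\tau\le-T_1$, the disc $|n|\le k/4$ is invariant. Indeed, $|m|\le k/2$ there, and on its boundary

$$\lambda^{-1}\partial_\tau|n|\le-\frac{k^2}2+\frac{k^2}8+\frac{k^2}4+\frac{k^2}{256}<0.$$

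Both the finite and the infinite sweep start in this disc, and $z$ stays positive in it. By (19), the difference of their ratios decays at least at the rate $k\lambda$. At $\tau=-T_1$ their polarizations therefore satisfy

$$\mathbf P_T=c(\mathbf P+\mathbf e),\qquad c>0,\qquad|\mathbf e|\le\tfrac k2e^{-k\lambda(T-T_1)}.$$

The evolution does not increase lengths, so the same relation holds at $\tau=0$. Equation (18) gives the stated bound. Finally, $r^2\ge e^{-2\pi k\lambda}$, so for $T\ge T_1+7$ the error is exponentially smaller than the envelope of $Z$. ∎

Longitudinal relaxation at a constant rate $\gamma<D$ can be included by the substitution used in [8]. The difference between runs started in the two wells is a positive exponential factor times a solution of (1) with damping $D-\gamma$. Its sign is then governed by the same thresholds, applied to $D-\gamma$.

## V. Qbits and the NOT Operation

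For either input well, the sweep acts as a NOT gate with success probability $(1-Z)/2$. By (18), it does better than a random bit exactly when the coherence at the crossing exceeds the magnitude of the population difference there.

For $D\ge2\Delta$, no bias waveform can achieve this. The bias enters (19) only as a rotation, so for any waveform

$$\frac{d|m|}{dt}\le\Delta(1+|m|^2)-D|m|\le\Delta(1-|m|)^2.$$

Starting from $m=0$, the ratio stays below one and $z$ stays positive. For every $D<2\Delta$, on the other hand, the corollary supplies linear sweeps that invert. Linear sweeps thus produce inversion over the whole range of damping in which any bias waveform can.

All of these results concern the two-state Markovian equation (1). We have not determined how $D_c$ changes for nonlinear sweeps or for noise with memory.
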